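\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathcal{C}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\A{\mathcal{A}}
\newcommand\RR{\mathcal{R}}
\newcommand\PP{\mathcal{P}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Bl}{Bl}

\title{Amphichiral maps of order four and two-torsion in rational knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Prisa, Lee and \c{S}avk proved that every negative amphichiral knot in $S^3$ is rationally slice, so that none of the known torsion in the concordance group survives rationally. We show that this fails in other homology spheres. Using amphichiral maps of order four, we construct a group $(\Z/2)^\infty$ of negative amphichiral knots in homology spheres that injects into the rational concordance group, even topologically. Such groups also exist at every depth $h\geq 2$ of the solvable filtration. For knots in $S^3$, we deduce that Gordon's question on two-torsion has a negative answer modulo the $(n)$-solvable knots for every $n\geq1$, and that the graded quotients of the rational solvable filtration contain $(\Z/2)^\infty$ at every depth $h\geq2$. The unfiltered questions for $S^3$ remain open.
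\end{abstract}

\maketitle

\section{Introduction}

The knot concordance group $\C$ goes back to Fox and Milnor \cite{FM66}. Its inverse operation $K\mapsto -K$ reverses the orientations of both the knot and the ambient manifold. A knot is \emph{negative amphichiral} if it is equivalent to $-K$, and such a knot has order at most two. No other source of torsion in $\C$ is known, and Gordon asked whether every class of order two arises in this way \cite[Problem~16]{Gor78}.

A knot is \emph{rationally slice} if it bounds a disk in a rational homology ball, and $\C_\Q$ is the quotient of $\C$ by these knots. Kawauchi \cite{Kaw09} showed that a negative amphichiral knot is rationally slice if the symmetry is an involution. Di Prisa, Lee and \c{S}avk \cite{DLS26} removed this hypothesis. Thus all known torsion in $\C$ dies in $\C_\Q$. In the other direction, Lee \cite{Lee24} showed that infinitely many knots of order two in Cha's algebraic rational concordance group \cite{Cha07} have infinite order in $\C_\Q$. This leaves two questions, which are Questions~4 and~5 of \cite{DLS26}.

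\begin{question}\label{q:torsion}
Does $\C_\Q$ contain an element of order two?
\end{question}

\begin{question}\label{q:finite}
Is every knot of finite concordance order rationally slice?
\end{question}

Both questions make sense for knots in integral homology spheres. Following \cite{HLL22}, let $\widehat\C$ be the group of pairs $(Y,K)$, where $Y$ is a homology sphere bounding a smooth homology ball, up to smooth concordance in homology cobordisms. Let $\widehat\C_\Q$ be its quotient by the rationally slice knots. Our first theorem answers both questions in this setting. By a \emph{nonempty sum} of members of a family, we always mean the connected sum of one or more distinct members.

\begin{introthm}\label{thm:main}
There is an infinite family of negative amphichiral knots in homology spheres bounding smooth homology balls such that no nonempty sum is rationally slice, even topologically. These knots generate a subgroup $(\Z/2)^\infty$ of $\widehat\C$ that injects into $\widehat\C_\Q$.
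\end{introthm}

The knots are indexed by the primes $p\equiv3\pmod4$ and have Conway polynomial $1-4p^2z^2-p^4z^6$. They come from amphichiral maps $f$ of order four. The square of such a map is a rotation about the knot, so in $S^3$ the Smith conjecture \cite{MB84} forces the knot to be trivial. This is how maps of higher order are excluded in \cite[Lemma~3.5, Case~2.d]{DLS26}. Theorem~\ref{thm:main} shows that this step cannot be avoided.

The mechanism is simple to describe. Rational concordance allows one to adjoin roots of the meridian. After doing so, the Alexander module splits according to the eigenvalues of $f$. For an involution, the eigenspaces for $+1$ and $-1$ are dual Lagrangians. For a map of order four, the eigenspaces for $i$ and $-i$ are dual as well, but they are Galois conjugate, so they need not split over $\Q$.

\subsection{Torsion at every depth}
Cochran, Orr and Teichner \cite{COT03} defined the \emph{$(n)$-solvable} and the \emph{rationally $(n)$-solvable} knots, for $n\in\frac12\Z_{\geq0}$. The first three half-steps of this filtration account for the Seifert form and the Casson--Gordon invariants. Cochran, Harvey and Leidy \cite{CHL11} found two-torsion at every depth $h\geq2$. Their examples are negative amphichiral knots in $S^3$, so by \cite{DLS26} they vanish rationally. Maps of order four give torsion that survives.

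\begin{introthm}\label{thm:deep}
For every integer $h\geq2$, there is an infinite family of $(h)$-solvable negative amphichiral knots in homology spheres bounding smooth homology balls such that no nonempty sum is rationally $(h.5)$-solvable.
\end{introthm}

In particular, $\widehat\C_\Q$ contains two-torsion that is invisible to the Seifert form, and indeed to any given term of the filtration.

\subsection{Knots in the three-sphere}
Davis \cite{Dav20} proved that, modulo any term of the solvable filtration, every knot in a homology sphere is equivalent to a knot in $S^3$. This lets us transfer both families to $S^3$.

\begin{introthm}\label{thm:sphere}
Let $n\geq1$ be an integer.
\begin{enumerate}
\item There are knots $J_1,J_2,\dots$ in $S^3$ such that each $J_k\#J_k$ is $(n)$-solvable and no nonempty sum is rationally $(1)$-solvable.
\item For every integer $h$ with $2\leq h<n$, there are $(h)$-solvable knots $J_1,J_2,\dots$ in $S^3$ such that each $J_k\#J_k$ is $(n)$-solvable and no nonempty sum is rationally $(h.5)$-solvable.
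\end{enumerate}
\end{introthm}

Let $\F_n\subset\F_n^\Q\subset\C$ be the subgroups of $(n)$-solvable and rationally $(n)$-solvable knots in $S^3$. Every $\F^\Q_n$ contains the rationally slice knots, so these subgroups filter $\C_\Q$.

\begin{introcor}\label{cor:sphere}
\leavevmode
\begin{enumerate}
\item For every integer $n\geq1$, the group $\C/\F_n$ contains a subgroup $(\Z/2)^\infty$ that injects into $\C/\F_n^\Q$. None of its nonzero elements is represented by a negative amphichiral knot in $S^3$. The same holds for the completions $\varprojlim\C/\F_n$ and $\varprojlim\C/\F^\Q_n$.
\item For every integer $h\geq2$, the group $\F^\Q_h/\F^\Q_{h.5}$ contains $(\Z/2)^\infty$.
\end{enumerate}
\end{introcor}

So Gordon's question has a negative answer in the solvable completion of $\C$, and the solvable completion of $\C_\Q$ has two-torsion.

\subsection{Remarks on what remains open, and on earlier work}
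We do not settle Gordon's question or Questions~\ref{q:torsion} and~\ref{q:finite} in $\C$ and $\C_\Q$ themselves. The knots in Theorem~\ref{thm:sphere} depend on $n$, and we do not know that any of them has finite order. The results do restrict how one could prove that torsion is rationally slice. Such a proof must distinguish $S^3$ from other homology spheres, and it cannot use only the $(n)$-solvability of $K\#K$ for a fixed $n$.

Several ingredients come from earlier work. Polynomials with the symmetry $F(-s^{-1})=F(s)$ were attached to strongly negative amphichiral knots by Hartley and Kawauchi \cite{HK79}. Boyle and Chen \cite{BC24} studied their realization, constructed non-slice examples of determinant one, and proposed the double branched covers as candidates for torsion in the homology cobordism group. The knots of Theorem~\ref{thm:main} are built from lifted branch sets in covers of the same kind. The rational Fox--Milnor condition goes back to Cochran and Orr \cite{CO93} and Cha \cite{Cha07}. The proof of Theorem~\ref{thm:deep} uses an idea of \cite{CHL11}, which is to break an amphichiral symmetry by localizing the derived series. What is new there is that, for a map of order four, this can be done after adjoining arbitrary roots of the meridian.

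\subsection*{Notations}
\begin{itemize}
\item Knots lie in oriented integral homology spheres. We write $E_K$ for the exterior, $M_K$ for the zero surgery, and $O$ for an unknot in a ball.
\item $\A(K)$ is the rational Alexander module and $\Delta_K$ is the Alexander polynomial. The symbol $\doteq$ means equality up to a unit.
\item $\pi^{(n)}$ is the $n$th derived subgroup of $\pi$. PTFA stands for poly-(torsion-free abelian).
\item $\PP$ is the set of primes congruent to $3$ modulo $4$, and $i=\sqrt{-1}$.
\end{itemize}

\subsection*{Organization}
Section~\ref{sec:prelim} collects the facts we use about solvability. In Section~\ref{sec:four} we construct the amphichiral maps and compute the Alexander modules. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:deep} proves Theorems~\ref{thm:deep} and~\ref{thm:sphere} and Corollary~\ref{cor:sphere}. Section~\ref{sec:cand} returns to Question~\ref{q:torsion}.

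\section{Preliminaries}\label{sec:prelim}

\subsection{Solvability}

\begin{defn}[\cite{COT03,Cha07}]
Let $V$ be a compact connected oriented topological $4$-manifold with boundary $M_K$, let $\pi=\pi_1(V)$, and let $n\geq0$ be an integer. We call $V$ a \emph{rational $(n)$-solution} for $K$ if the following hold.
\begin{itemize}
\item The map $H_1(M_K;\Q)\to H_1(V;\Q)$ is an isomorphism.
\item There are classes $\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(V;\Q[\pi/\pi^{(n)}])$ that map to a basis of $H_2(V;\Q)$ and have equivariant intersection numbers $\ell_j\cdot\ell_k=0$ and $\ell_j\cdot d_k=\delta_{jk}$.
\end{itemize}
It is a \emph{rational $(n.5)$-solution} if moreover the $\ell_j$ lift to classes in $H_2(V;\Q[\pi/\pi^{(n+1)}])$ on which the intersection form vanishes. The integral notions are defined similarly over $\Z$, with $V$ spin; see \cite[Section~8]{COT03}. A knot is (rationally) $(n)$-solvable if it has a (rational) $(n)$-solution.
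\end{defn}

We use the following standard facts. Both kinds of solvability are preserved by connected sums, inverses and topological homology concordance. An $(n)$-solvable knot is rationally $(n)$-solvable, and a solution for $n$ is a solution for all smaller indices. A knot in $S^3$ with vanishing Arf invariant is $(0)$-solvable. If $K$ is topologically rationally slice, then the exterior of a slice disk is a rational $(n)$-solution for every $n$, with $r=0$.

\begin{thm}[{\cite[Theorem~4.4]{COT03}, \cite{Cha07}}]\label{thm:FM}
If $K$ is rationally $(1)$-solvable, then $\Delta_K(t^c)\doteq a(t)a(t^{-1})$ for some integer $c\geq1$ and some $a\in\Q[t^{\pm1}]$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{Dav20}, see also \cite{Dav23}}]\label{thm:davis}
For every knot $K$ in a homology sphere and every integer $n\geq0$, there is a knot $J\subset S^3$ such that $J\#-K$ is $(n)$-solvable.
\end{thm}

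The next lemma lets us ignore the requirement that the ambient manifold bound a homology ball.

\begin{lem}\label{lem:ball}
Every negative amphichiral knot $(Y,K)$ is topologically homology concordant to a negative amphichiral knot in a homology sphere that bounds a smooth homology ball.
\end{lem}

\begin{proof}
Since $Y\cong-Y$, the knot $(Y,O)$ is negative amphichiral, and so is $(Y,K)\#(Y,O)$. This sum lies in $Y\#Y\cong Y\#-Y$, which bounds a smooth homology ball. The knot $(Y,O)$ is topologically slice because $Y$ bounds a contractible topological manifold \cite{Fre82}.
\end{proof}

\subsection{Linking pairings}
Let $\Gamma$ be a PTFA group and let $\K$ be the skew field of fractions of $\Q\Gamma$. If $X$ is a connected finite complex with $b_1(X)=1$ and $\pi_1(X)\to\Gamma$ is nontrivial, then $H_0(X;\K)=H_1(X;\K)=0$ \cite[Section~2]{COT03}. For $X=M_K$, duality gives $H_*(M_K;\K)=0$.

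Let $\Q\Gamma\subset\RR\subset\K$ be an Ore localization that is invariant under the involution. Given disjoint $1$-cycles $x,y$ in $M_K$ with coefficients in $\RR$, choose a $2$-chain $C$ over $\K$ with $\partial C=x$. The class of $C\cdot y$ in $\K/\RR$ is the Blanchfield pairing $\Bl(x,y)$. The following lemma is a form of \cite[Theorem~4.4]{COT03} and \cite[Theorem~6.3]{CHL09}. We include the argument because our ring $\RR$ need not be a principal ideal domain.

\begin{lem}\label{lem:isotropy}
Let $V$ be a rational $(n)$-solution for $K$, and let $\pi_1(V)\to\Gamma$ be a nontrivial homomorphism to a PTFA group with $\Gamma^{(n)}=1$. If $x,y\in H_1(M_K;\RR)$ both vanish in $H_1(V;\RR)$, then $\Bl(x,y)=0$.
\end{lem}

\begin{proof}
Write $M=M_K$. The image of $\pi_1(V)$ has a nonzero homomorphism to $\Q$, which must be nonzero on the meridian. Hence the coefficient system is nontrivial on $M$. So $H_*(M;\K)=0$ and $H_0(V;\K)=H_1(V;\K)=0$, and duality gives $H_3(V;\K)=0$. Since $\chi(V)=2r$, the space $H_2(V;\K)\cong H_2(V,M;\K)$ has dimension $2r$. The intersection matrix of the classes $\ell_j,d_j$ is invertible over $\Q\Gamma$, so they form a basis of this space.

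Write $x=\partial X$ and $y=\partial X'$ with $X,X'\in H_2(V,M;\RR)$. After subtracting an $\RR$-linear combination of the $\ell_j$ and $d_j$, we may assume that $X$ is orthogonal to all of them. Then $X$ vanishes over $\K$. If $C$ is a $\K$-chain in $M$ bounded by $x$, the cycle $X-C$ is therefore null-homologous over $\K$. Intersecting it with $X'$ gives $C\cdot y=\pm X\cdot X'\in\RR$.
\end{proof}

\subsection{Infection and signatures}
Let $\eta$ be a framed null-homologous knot in $E_K$, and let $J\subset S^3$ be a knot. \emph{Infection} replaces a tubular neighborhood of $\eta$ with $E_J$. The longitude of $J$ is glued to the meridian of $\eta$, and the meridian of $J$ to the framing curve of $\eta$. The result is a knot in a homology sphere with the same Alexander module and Blanchfield form as $K$. In this module, the meridian of $J$ represents the class of $\eta$.

\begin{lem}[compare \cite{COT04,CHL09}]\label{lem:infect}
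Suppose that $K$ is slice in a homology ball. Infecting $K$ along disjoint null-homologous curves by $(n)$-solvable knots gives an $(n+1)$-solvable knot.
\end{lem}

\begin{proof}
Start with the exterior of a slice disk. For each curve, attach an $(n)$-solution $V_J$ of the infecting knot by identifying the surgery solid torus in $M_J$ with a neighborhood of the curve. The result $V$ is spin, it has the required boundary and first homology, and $H_2(V)$ is the sum of the groups $H_2(V_J)$. Each map $H_1(V_J)\to H_1(V)$ is zero, so $\pi_1(V_J)^{(n)}$ maps into $\pi_1(V)^{(n+1)}$. Hence the classes $\ell_j,d_j$ of the pieces $V_J$ make $V$ an $(n+1)$-solution.
\end{proof}

Let $\rho(M,\varphi)$ be the von Neumann $\rho$-invariant of a closed oriented $3$-manifold $M$ and a homomorphism $\varphi$ defined on $\pi_1(M)$. Let $\rho_0(J)$ be the average of the Levine--Tristram signature of $J$ over the circle.

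\begin{thm}\label{thm:rho}
\leavevmode
\begin{enumerate}
\item \cite{CG85} For each $M$ there is a constant $C_M$ with $|\rho(M,\varphi)|\leq C_M$ for all $\varphi$.
\item \cite[Theorem~4.2]{COT03} Let $\Gamma$ be PTFA with $\Gamma^{(h+1)}=1$. If $\varphi\colon\pi_1(M_K)\to\Gamma$ extends over a rational $(h.5)$-solution, then $\rho(M_K,\varphi)=0$.
\item \cite{COT04}, \cite[Lemma~2.3]{CHL09} Let $M$ be obtained from $M^0$ by infections by knots $J_1,\dots,J_m$. Let $\varphi$ be a homomorphism from $\pi_1(M)$ to a PTFA group that is abelian on each $\pi_1(E_{J_k})$. Then $\varphi$ induces a homomorphism $\varphi^0$ on $\pi_1(M^0)$, and
\[
\rho(M,\varphi)=\rho(M^0,\varphi^0)+\sum\rho_0(J_k),
\]
where the sum is over those $k$ for which $\varphi$ is nontrivial on the meridian of $J_k$.
\end{enumerate}
\end{thm}

\section{Amphichiral maps of order four}\label{sec:four}

\subsection{The construction}
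Regard $S^3$ as the unit sphere in $\mathbb{C}^2$, and let
\[
f(z,w)=(iz,\overline w),\qquad U=\{z=0\}.
\]
The map $f$ has order four and reverses the orientations of $S^3$ and of the unknot $U$. It acts freely on the solid torus $E_U$, with quotient a solid Klein bottle $N$. The universal cover of $N$ is $\R\times D^2$. Its deck group is generated by the orientation-reversing map $\tau(x,w)=(x+\frac14,\overline w)$, and $t=\tau^4$ generates the deck group over $E_U$.

\begin{prop}\label{prop:construct}
Let $F\in\Z[s^{\pm1}]$ satisfy
\[
F(-s^{-1})=F(s),\qquad F\equiv1\pmod{s^4-1}.
\]
Then there is a knot $R$ in a homology sphere, with a negative amphichiral map $f$ of order four, such that
\[
\A(R)\cong\Q[s^{\pm1}]/(F),\qquad\text{with $t$ acting as $s^4$.}
\]
Moreover, $f$ cyclically permutes four disjoint null-homologous curves $\eta_0,\dots,\eta_3\subset E_R$, and $\eta_j$ has a lift representing $\pm s^j$.
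\end{prop}

\begin{proof}
Let $\gamma\subset N$ be a null-homotopic framed knot. Choose an oriented lift $\gamma_0\subset\R\times D^2$, and put $\gamma_j=\tau^j\gamma_0$. Let $a_k=\lk(\gamma_0,\gamma_k)$, where $a_0$ is the framing. Since $\tau$ reverses orientation,
\[
\lk(\gamma_j,\gamma_k)=(-1)^ja_{k-j},\qquad\text{and hence}\qquad a_{-k}=(-1)^ka_k.
\]
For $k>0$, we can push a finger of $\gamma$ around $N$ exactly $k$ times and clasp it with $\gamma$. This changes $a_k$ by $\pm1$, with either sign available, and changes no other $a_j$ with $j>0$. We can also choose the framing freely. The symmetry of $F$ is exactly the relation between $a_k$ and $a_{-k}$, so we may arrange that $\sum_ka_ks^k=F$.

The preimage of $\gamma$ in $E_U$ is an $f$-invariant framed link with four components, each null-homotopic in $E_U$. Its linking matrix in $S^3$ has entries $(-1)^j\sum_ma_{k-j+4m}$. As $F\equiv1\pmod{s^4-1}$, this matrix is $\operatorname{diag}(1,-1,1,-1)$. Surgery on the link therefore gives a homology sphere, to which $f$ extends with order four. Let $R$ be the image of $U$.

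The infinite cyclic cover of $E_R$ is obtained from $\R\times D^2$ by surgery on all the $\gamma_j$. Its first homology is generated by the meridians $m_j$, oriented so that $\lk(m_j,\gamma_j)=1$, with relations
\[
\sum_ka_km_{j+k}=0\qquad(j\in\Z).
\]
The map $t$ sends $m_j$ to $m_{j+4}$. Setting $m_j=s^j$ gives the stated module. For the curves $\eta_j$, take the four lifts to $E_R$ of a meridian $\eta$ of $\gamma$.
\end{proof}

\begin{defn}\label{def:RJ}
Let $J\subset S^3$ be a knot. In $E_R/\langle f\rangle$, replace a neighborhood of $\eta$ with $E_J$ as in an infection. Pass to the corresponding four-fold cyclic cover and glue back the tubular neighborhood of $R$. We denote the resulting knot by $R(J)$.
\end{defn}

The deck transformation extends over the tubular neighborhood as before, so $R(J)$ is negative amphichiral. We choose orientations so that $R(J)$ is obtained from $R$ by infecting $\eta_0$ and $\eta_2$ by $J$, and $\eta_1$ and $\eta_3$ by its mirror image. The string orientations of these four knots will not matter.

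\subsection{Adjoining roots of the meridian}
For $p\in\PP$, let
\[
F_p(s)=1+p\,(s^3+s-s^{-1}-s^{-3}).
\]
This polynomial satisfies the hypotheses of Proposition~\ref{prop:construct}. Let $R_p$ be a corresponding knot. With $w(s)=s^3-s-s^{-1}+s^{-3}$, we have $F_p(\pm is)=1\mp ip\,w(s)$. Put
\[
H_p(s)=F_p(is)F_p(-is)=1+p^2w(s)^2.
\]
The polynomial $H_p$ is invariant under $s\mapsto s^{-1}$. Since $w$ is real on the unit circle, $H_p$ has no roots there.

\begin{lem}\label{lem:irreducible}
For every $p\in\PP$ and every integer $c\geq1$, the Laurent polynomial $F_p(ig^c)$ is irreducible over $\Q(i)$, and $H_p(g^c)$ is irreducible over $\Q$.
\end{lem}

\begin{proof}
Consider the primitive polynomial
\[
G(g)=g^{3c}F_p(ig^c)=g^{3c}-ip\,(g^{6c}-g^{4c}-g^{2c}+1)\in\Z[i][g].
\]
By Gauss's lemma, it suffices to consider a factorization $G=G_1G_2$ over $\Z[i]$. The number $p$ is prime in $\Z[i]$ and $G(0)=-ip$, so we may assume that $G_1(0)$ is a unit. Since $G\equiv g^{3c}\pmod p$, the reduction of $G_1$ is a monomial with nonzero constant term. Hence it is constant.

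Suppose that $G_1$ has positive degree. Then its leading coefficient is divisible by $p$, so the product of the absolute values of its roots is at most $1/p$. The Mahler measure of $G$ therefore satisfies
\[
\operatorname{M}(G)=|G(0)|\prod_{G(z)=0}\min(1,|z|)^{-1}\geq p^2.
\]
Landau's inequality bounds $\operatorname{M}(G)$ by the Euclidean norm of the coefficient vector, which is $\sqrt{4p^2+1}$. This is less than $p^2$ for $p\geq3$, a contradiction. So $G_1$ is a unit and $G$ is irreducible.

The polynomial $G$ and its complex conjugate are distinct and have the same middle coefficient $1$, so they are not associates. Their product $g^{6c}H_p(g^c)$ is thus irreducible over $\Q$.
\end{proof}

Fix $c\geq1$, and regard $\Lambda=\Q[g^{\pm1}]$ as a $\Q[t^{\pm1}]$-algebra by $t=g^{4c}$. By Lemma~\ref{lem:irreducible}, the ring
\[
\mathbb{L}_p=\Q(i)[g^{\pm1}]\big/\big(F_p(ig^c)\big)
\]
is a field. As a $\Lambda$-module it has order $H_p(g^c)$, so it is simple.

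\begin{lem}\label{lem:split}
There is an isomorphism of $\Lambda$-modules
\[
\A(R_p)\otimes\Lambda\cong\Lambda/(F_p(g^c))\oplus\Lambda/(F_p(-g^c))\oplus\mathbb{L}_p,
\]
under which $s^j$ has last coordinate $(ig^c)^j$. In particular,
\begin{equation}\label{eq:alex}
\Delta_{R_p}(g^{4c})\doteq F_p(g^c)\,F_p(-g^c)\,H_p(g^c).
\end{equation}
Furthermore, $ig^m\in\mathbb{L}_p$ is not rational for any $m\in\Z$.
\end{lem}

\begin{proof}
The module on the left is $\Lambda[s^{\pm1}]/(F_p(s),s^4-g^{4c})$. The factors $s-g^c$, $s+g^c$ and $s^2+g^{2c}$ of $s^4-g^{4c}$ are pairwise comaximal, because $2g$ is a unit. The Chinese remainder theorem gives the decomposition, with $s=ig^c$ in the last summand. Taking orders gives \eqref{eq:alex}.

Suppose that $ig^m=r\in\Q$. Then $m\neq0$, and $g^{2m}=-r^2$ holds for every root of the irreducible polynomial $H_p(g^c)$. These roots are closed under inversion, so $r^4=1$. The roots then lie on the unit circle, which is impossible.
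\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove a stronger statement, which will also be used for knots in $S^3$.

\begin{prop}\label{prop:level0}
No nonempty sum of the knots $R_p$, $p\in\PP$, is rationally $(1)$-solvable.
\end{prop}

\begin{proof}
Let $K=\#_{q\in I}R_q$ for a finite nonempty set $I\subset\PP$, and suppose that $K$ is rationally $(1)$-solvable. By Theorem~\ref{thm:FM}, there is $c\geq1$ such that $\Delta_K(g^c)$, and hence $\Delta_K(g^{4c})$, has the form $a(g)a(g^{-1})$ up to a unit. Every symmetric irreducible factor of such a product has even multiplicity. By \eqref{eq:alex},
\[
\Delta_K(g^{4c})\doteq\prod_{q\in I}F_q(g^c)\,F_q(-g^c)\,H_q(g^c).
\]
Fix $p\in I$. The polynomial $H_p(g^c)$ is symmetric and irreducible, and its degree span is $12c$. It does not divide $F_q(\pm g^c)$, whose span is $6c$. It is not an associate of $H_q(g^c)$ for $q\neq p$, because both take the value $1$ at $g=1$ and their leading coefficients differ. So it has multiplicity one, a contradiction.
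\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:ball} to the knots $R_p$. The resulting knots are negative amphichiral, so they have order at most two in $\widehat\C$. By Proposition~\ref{prop:level0}, no nonempty sum of them is topologically rationally slice.
\end{proof}

\begin{remark}
Put $x=g^2+g^{-2}$ and $c=1$. Then
\[
F_p(g)F_p(-g)=1-p^2(x-2)(x+2)^2,\qquad H_p(g)=1+p^2(x+2)(x-2)^2.
\]
Their product is $1-4p^2z^2-p^4z^6$, where $z^2=x^2-4=t-2+t^{-1}$. This is the Conway polynomial given in the introduction.
\end{remark}

\section{Proofs of Theorems~\ref{thm:deep} and~\ref{thm:sphere}}\label{sec:deep}

\subsection{The knots}
The ribbon knot $9_{46}$ has a genus one Seifert surface with Seifert matrix $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$. Let $\alpha$ and $\beta$ be the meridians of its two bands. For a knot $J\subset S^3$, let $P(J)\subset S^3$ be the result of infecting both $\alpha$ and $\beta$ by $J$. We keep the names $\alpha,\beta$ for the meridians of the two copies of $E_J$ inside $E_{P(J)}$. The knot $P(J)$ has the same Seifert matrix as $9_{46}$, which gives two properties.
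\begin{enumerate}
\item[(P1)] The polynomial $\delta(t)=(2t-1)(t-2)$ annihilates the Alexander modules of $P(J)$ and of its mirror image.
\item[(P2)] In $\Q(t)/\Q[t^{\pm1}]$, the value $\Bl(\alpha,\beta)$ is a unit of $\Q[t^{\pm1}]$ times $(t-2)^{-1}$ or $(2t-1)^{-1}$, depending on conventions.
\end{enumerate}

Fix $h\geq2$. For a finite nonempty set $I\subset\PP$, let $M^0_I$ be the zero surgery on
\[
\mathop{\#}_{q\in I}\Big(R_q\big(P^{h-1}(O)\big)\#R_q\Big).
\]
For each $p\in\PP$, choose a knot $T_p\subset S^3$ with vanishing Arf invariant such that
\begin{equation}\label{eq:large}
|\rho_0(T_p)|>C_{M^0_I}\quad\text{for each of the finitely many $I$ with $\max I=p$.}
\end{equation}
A connected sum of a large even number of right-handed trefoils will do. Define
\[
K_p=R_p\big(P^{h-1}(T_p)\big)\#R_p.
\]
This knot is a sum of two negative amphichiral knots, so it is negative amphichiral. The knot $R_p\#R_p\cong R_p\#-R_p$ is slice in a homology ball. Applying Lemma~\ref{lem:infect} $h$ times shows that $K_p$ is $(h)$-solvable.

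The knots $T_p$ and their mirror images occur equally often in $K_p$, so their signatures cancel in any coefficient system that respects $f$. We will construct a coefficient system that detects some copy of $T_p$ and no copy of its mirror image.

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
By Lemma~\ref{lem:ball}, it suffices to show that no nonempty sum of the $K_p$ is rationally $(h.5)$-solvable. Suppose that $K=\#_{q\in I}K_q$ has a rational $(h.5)$-solution $V$. Write $M=M_K$, $\pi=\pi_1(V)$ and $p=\max I$. We denote the four infection curves of $K_q$ by $\eta_j^q$, and we write $\eta_j=\eta_j^p$.

The manifold $M$ contains a nested family of knot exteriors, which we call \emph{blocks}. The blocks of \emph{depth} $1$ are the exteriors glued in along the curves $\eta^q_j$. A block of depth $k$ is a copy of the exterior of $P^{h-k}(T_q)$ or of its mirror image. If $k<h$, it contains two blocks of depth $k+1$, whose meridians are its curves $\alpha$ and $\beta$. The group of a block is normally generated by its meridian. Hence the groups of these two smaller blocks map into the commutator subgroup of the larger one.

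We will define normal subgroups $\pi\supset N_1\supset N_2\supset\cdots$ with torsion-free abelian successive quotients. The groups $\Gamma_k=\pi/N_k$ are then PTFA with $\Gamma_k^{(k)}=1$. We use the following observation repeatedly. Given a coefficient system $\pi\to\Gamma$ and a ring $\RR\supset\Q\Gamma$, each loop $\gamma$ in its kernel has a class $[\gamma]\in H_1(V;\RR)$. This class is additive in $\gamma$, and conjugating $\gamma$ multiplies it by an element of $\Gamma$.

\smallskip
\noindent\textbf{Step 1.} \emph{The subgroups $N_1$ and $N_2$.}

The group $H_1(V;\Z)$ modulo torsion is infinite cyclic, and the meridian of $K$ is $c$ times a generator for some $c\geq1$. So there is a homomorphism $\pi\to\langle g\rangle$ sending the meridian to $g^{4c}$. Let $N_1$ be its kernel. With $\Lambda=\Q[g^{\pm1}]$, we have
\[
H_1(M;\Lambda)=\A(K)\otimes\Lambda=\bigoplus_{q\in I}\big(\A(R_q)\otimes\Lambda\big)^{\oplus2}.
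\]
This is an orthogonal decomposition for the nonsingular Blanchfield form.

Consider the $H_p(g^c)$-primary part of this module. By Lemma~\ref{lem:split} and the comparison of factors in Proposition~\ref{prop:level0}, it consists of two copies of $\mathbb{L}_p$, one from each summand of $K_p$. Let $\mathbb{L}$ be the copy coming from $R_p(P^{h-1}(T_p))$. Since $H_p$ is symmetric, $\mathbb{L}$ is an orthogonal summand, so the Blanchfield form does not vanish on it. By Lemma~\ref{lem:isotropy}, $\mathbb{L}$ does not map to zero in $H_1(V;\Lambda)$. As $\mathbb{L}$ is simple, it injects.

The module $H_1(V;\Lambda)$ is finitely generated and torsion. Let $A$ be its $H_p(g^c)$-primary summand, and regard $\mathbb{L}$ as a submodule of $A$. Define
\[
N_2=\{\gamma\in N_1\mid[\gamma]\text{ projects to zero in }A\}.
\]
Then $B=N_1/N_2$ is a subgroup of the $\Q$-vector space $A$, and conjugation by $\pi$ acts on it through powers of $g$. By Lemma~\ref{lem:split}, for suitable base paths:
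\begin{itemize}
\item $\eta_j^q\in N_2$ for all $j$ and all $q\neq p$;
\item $\eta_0$ maps to $1\in\mathbb{L}$;
\item every conjugate of $\eta_1^{\pm1}$ or $\eta_3^{\pm1}$ maps to $\pm ig^m\in\mathbb{L}$ for some $m\in\Z$.
\end{itemize}
Let $\mathcal{O}\subset B$ be the set of conjugates of $\eta_1^{\pm1}$ and $\eta_3^{\pm1}$. By the last assertion of Lemma~\ref{lem:split},
\begin{equation}\label{eq:indep}
\text{every $x\in\mathcal{O}$ is linearly independent from $\eta_0$ over $\Q$ in $A$.}
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{The remaining subgroups.}

Write $B$ multiplicatively. Let $S$ be the multiplicative subset of the commutative domain $\Q B$ generated by the elements $\delta(x)$ with $x\in\mathcal{O}$. It is invariant under conjugation by $\Gamma_2$ and under the involution. So we may form the Ore localization $\RR_2=(\Q\Gamma_2)S^{-1}$. For $k\geq3$, we will take $\RR_k=\Q\Gamma_k$. Define inductively, for $k\geq2$,
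\[
N_{k+1}=\{\gamma\in N_k\mid[\gamma]=0\text{ in }H_1(V;\RR_k)\}.
\]

We claim that if $y$ is conjugate to $\eta_0^{\pm1}$ in $\Gamma_2$, then neither $y-2$ nor $2y-1$ is invertible in $\RR_2$. Using conjugation and the involution, it suffices to treat $\eta_0-2$. The ring $\RR_2$ is graded by $\Gamma_2/B\cong\Z$, and its degree zero part is $(\Q B)S^{-1}$. If $\eta_0-2$ were invertible, its inverse would have degree zero. Then $\eta_0-2$ would divide a product $\delta(x_1)\cdots\delta(x_m)$ in $\Q B$, with $x_1,\dots,x_m\in\mathcal{O}$.

By \eqref{eq:indep}, there is a $\Q$-linear map $\psi\colon A\to\Q$ with $\psi(\eta_0)=1$ and $\psi(x_j)\neq\pm1$ for all $j$. The ring homomorphism $\Q B\to\R$ given by $b\mapsto2^{\psi(b)}$ kills $\eta_0-2$. It kills none of the $\delta(x_j)$, since the roots of $\delta$ are $2^{\pm1}$. This contradiction proves the claim.

For $k\geq3$, the same conclusion holds in $\RR_k$ for every $y\neq1$ in $\Gamma_k$. Indeed, $y$ has infinite order, $\Q\Gamma_k$ is free over $\Q[y^{\pm1}]$, and neither polynomial is a unit of $\Q[y^{\pm1}]$.

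\smallskip
\noindent\textbf{Step 3.} \emph{The blocks that are not detected.}

The meridians of the blocks of depth $1$ lie in $N_1$. By induction, the group of every block of depth $k$ maps into $N_k$. Call such a block \emph{inactive} if its group maps into $N_{k+1}$, or equivalently if its meridian does. Call it \emph{active} otherwise. Every block contained in an inactive block is inactive.

For $q\neq p$, the blocks along the curves $\eta_j^q$ are inactive by Step~1. Now let $E$ be the block along $\eta_1$ or $\eta_3$. Its group maps to $\Gamma_2$ through its abelianization, and its meridian goes to some $x\in\mathcal{O}$. By (P1), the classes $[\alpha],[\beta]\in H_1(V;\RR_2)$ of its two curves are annihilated by $\delta(x)$. This element is invertible in $\RR_2$, so $\alpha,\beta\in N_3$. Thus both blocks of depth $2$ in $E$ are inactive.

Since $h\geq2$, every active block of depth $h$ lies inside the block along $\eta_0$ or the block along $\eta_2$. In particular, it is an orientation-preserving copy of $E_{T_p}$.

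\smallskip
\noindent\textbf{Step 4.} \emph{Some block of depth $h$ is active.}

The block along $\eta_0$ is active by Step~1. Let $E$ be this block, or an active block inside it, and suppose that $E$ has depth $k<h$. We show that $E$ contains an active block of depth $k+1$.

The image of $\pi_1(E)$ in $\Gamma_{k+1}$ is infinite cyclic, generated by the image $y$ of the meridian. The preimage of $E$ in the $\Gamma_{k+1}$-cover of $M$ is therefore a disjoint union of copies of the infinite cyclic cover of $E$. The cycle $\delta(t)\alpha$ bounds a rational chain in that infinite cyclic cover, and we may use this chain to compute linking numbers in $M$. It follows that the value $\Bl(\alpha,\beta)$ in $M$, with coefficients in $\RR_{k+1}$, is obtained from the value in (P2) by substituting $y$ for $t$. By Step~2, this value is nonzero.

The manifold $V$ is a rational $(k+1)$-solution, because $k+1\leq h$. By Lemma~\ref{lem:isotropy}, $[\alpha]$ and $[\beta]$ do not both vanish in $H_1(V;\RR_{k+1})$. So one of $\alpha$ and $\beta$ lies outside $N_{k+2}$, and the corresponding block is active. By induction, there is an active block of depth $h$.

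\smallskip
\noindent\textbf{Step 5.} \emph{The signature.}

Let $\varphi\colon\pi_1(M)\to\Gamma_{h+1}$ be the natural map. It extends over $V$, so $\rho(M,\varphi)=0$ by Theorem~\ref{thm:rho}~(2). It is abelian on each block of depth $h$, and it is nontrivial on exactly the active ones. Replacing all blocks of depth $h$ with solid tori turns $M$ into $M_I^0$. By Theorem~\ref{thm:rho}~(3) and Step~3,
\[
0=\rho(M,\varphi)=\rho(M_I^0,\varphi^0)+\nu\,\rho_0(T_p),
\]
where $\nu$ is the number of active blocks of depth $h$. By Step~4, $\nu\geq1$. Hence $|\rho_0(T_p)|\leq C_{M_I^0}$, which contradicts \eqref{eq:large}.
\end{proof}

\begin{remark}
The analogous construction with an involution gives rationally slice knots, and the proof shows where the difference lies. For an involution, $s$ acts by $\pm g^c$ on the two summands of the Alexander module. In either summand, $\eta_1$ is then a translate of $\eta_0^{\pm1}$, so localizing at one of these curves also kills the other. For a map of order four, the factor $i$ in \eqref{eq:indep} separates them for every value of $c$.
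\end{remark}

\subsection{Passing to the three-sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $L_p=R_p$ for part~(1), and let $L_p=K_p$ for part~(2). By Theorem~\ref{thm:davis}, choose knots $J_p\subset S^3$ such that $J_p\#-L_p$ is $(n)$-solvable. Since $L_p\#L_p$ is slice in a homology ball, $J_p\#J_p$ is $(n)$-solvable.

A nonempty sum of the $J_p$ differs from the corresponding sum of the $L_p$ by an $(n)$-solvable knot. Part~(1) now follows from Proposition~\ref{prop:level0}, as $n\geq1$. Part~(2) follows from the proof of Theorem~\ref{thm:deep}, as $n\geq h+1$. In that case each $J_p$ is $(h)$-solvable because $K_p$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
The knots of Theorem~\ref{thm:sphere}~(1) generate a subgroup $(\Z/2)^\infty$ of $\C/\F_n$ that injects into $\C/\F_1^\Q$, and hence into $\C/\F_n^\Q$. Every negative amphichiral knot in $S^3$ is rationally slice \cite[Theorem~1]{DLS26}, so it lies in $\F^\Q_n$. It therefore represents no nonzero element of this subgroup.

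The class of $J_p$ in $\C/\F_n$ is determined by $R_p$, so these classes are compatible as $n$ varies. This gives the statement about the completions. Part~(2) follows from Theorem~\ref{thm:sphere}~(2) with $n=h+1$.
\end{proof}

\section{Potential candidates for Question~\ref{q:torsion}}\label{sec:cand}

Suppose that a nonempty sum of the knots in Theorem~\ref{thm:main} or Theorem~\ref{thm:deep} is smoothly rationally concordant to a knot $J\subset S^3$. Then $J\#J$ is rationally slice and $J$ is not, so $J$ answers Question~\ref{q:torsion}. A topological rational concordance would answer the topological version in the same way. By \cite{DLS26}, no such $J$ can be negative amphichiral, so the concordance cannot preserve the symmetry.

Some knots in homology spheres are not smoothly concordant to any knot in $S^3$ \cite{Lev16,HLL22}. We do not know whether this happens for our examples. By Theorem~\ref{thm:davis}, the solvable filtration gives no obstruction.

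\begin{question}
Is some nonzero element of the subgroup in Theorem~\ref{thm:main} rationally concordant to a knot in $S^3$? In particular, does $\C_\Q$ contain a knot of finite order with Conway polynomial $1-36z^2-81z^6$?
\end{question}

\begin{thebibliography}{COT04}

\bibitem[BC24]{BC24} K.~Boyle and W.~Chen, \emph{Negative amphichiral knots and the half-Conway polynomial}, Rev. Mat. Iberoam. \textbf{40} (2024).

\bibitem[Cha07]{Cha07} J.~C. Cha, \emph{The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. \textbf{189} (2007), no.~885.

\bibitem[CG85]{CG85} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem[CHL09]{CHL09} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

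\bibitem[CHL11]{CHL11} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{2-torsion in the $n$-solvable filtration of the knot concordance group}, Proc. Lond. Math. Soc. \textbf{102} (2011), 257--290.

\bibitem[CO93]{CO93} T.~D. Cochran and K.~E. Orr, \emph{Not all links are concordant to boundary links}, Ann. of Math. \textbf{138} (1993), 519--554.

\bibitem[COT03]{COT03} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003), 433--519.

\bibitem[COT04]{COT04} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[Dav20]{Dav20} C.~W. Davis, \emph{Topological concordance of knots in homology spheres and the solvable filtration}, J. Topol. \textbf{13} (2020), arXiv:1803.01086.

\bibitem[Dav23]{Dav23} C.~W. Davis, \emph{Whitney tower concordance and knots in homology spheres}, arXiv:2303.14509.

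\bibitem[DL\c{S}26]{DLS26} A.~Di Prisa, J.~Lee and O.~\c{S}avk, \emph{Every negative amphichiral knot is rationally slice}, Adv. Math. \textbf{503} (2026), 111267. Numbering follows arXiv:2509.21140.

\bibitem[FM66]{FM66} R.~H. Fox and J.~W. Milnor, \emph{Singularities of 2-spheres in 4-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966), 257--267.

\bibitem[Fre82]{Fre82} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Gor78]{Gor78} C.~McA. Gordon, \emph{Problems}, in: Knot theory (Plans-sur-Bex, 1977), Lecture Notes in Math. 685, Springer, 1978.

\bibitem[HK79]{HK79} R.~Hartley and A.~Kawauchi, \emph{Polynomials of amphicheiral knots}, Math. Ann. \textbf{243} (1979), 63--70.

\bibitem[HLL22]{HLL22} J.~Hom, A.~S. Levine and T.~Lidman, \emph{Knot concordance in homology cobordisms}, Duke Math. J. \textbf{171} (2022), arXiv:1801.07770.

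\bibitem[Kaw09]{Kaw09} A.~Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res. \textbf{25} (2009), 177--192.

\bibitem[Lee24]{Lee24} J.~Lee, \emph{Obstructing two-torsion in the rational knot concordance group}, preprint, 2024.

\bibitem[Lev16]{Lev16} A.~S. Levine, \emph{Nonsurjective satellite operators and piecewise-linear concordance}, Forum Math. Sigma \textbf{4} (2016), e34.

\bibitem[MB84]{MB84} J.~W. Morgan and H.~Bass (eds.), \emph{The Smith conjecture}, Academic Press, 1984.

\end{thebibliography}

\end{document}
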